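\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor={black},citecolor={black}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[TQFT and the golden identity on closed surfaces]{Topological quantum field theory and\\ the golden identity for graphs on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tutte golden identity is extended to cubic graphs on every closed surface, orientable or not, and its extensions are classified. Up to scale only one of them is invariant under homeomorphisms, except on two non-orientable surfaces. We also prove versions twisted by double covers, and extend Tutte's positivity theorem at $\phi+2$ to all closed surfaces.
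\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ in a closed oriented surface $\Sigma$ acts on the vector space assigned to $\Sigma$ by the ${\rm SO}(3)$ Witten-Reshetikhin-Turaev topological quantum field theory (TQFT). When $\Sigma$ is the sphere, the trace of this operator is a value of the flow polynomial $F_G$. Fendley and Krushkal \cite{FK09} used this fact to explain the golden identity of Tutte \cite{T2}: a planar cubic graph with $E$ edges satisfies
\begin{equation}\label{planar eq}
F_G(\phi+2)=\phi^{E}\,F_G(\phi+1)^2,\qquad \phi=\tfrac{1+\sqrt5}{2}.
\end{equation}
In \cite{FK} they carried the identity over to the torus. The two values of the flow polynomial are replaced there by sums $R_{10}$ and $R_5$ of values of a topological Tutte polynomial, and $R_5$ is identified with a TQFT trace. They expected a generalization to higher genus, and left it open.

The goal of this paper is to prove such a generalization and to determine all the others. We define $R_5$ and $R_{10}$ on an arbitrary closed surface, orientable or not, as evaluations of a state sum attached to the Dynkin diagrams $A_4$ and $D_6$. Theorem \ref{golden thm} states that every embedded cubic graph satisfies
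\begin{equation}\label{main eq}
R_{10}(G)=\phi^E\,R_5(G)^2 .
\end{equation}
On the sphere this is (\ref{planar eq}), and on the torus it is the theorem of \cite{FK}. The state sums of type $A$ compute the ${\rm SO}(3)$ trace in every genus (Theorem \ref{trace thm}).

A surface of positive genus carries many graph invariants which obey the local rules of the flow polynomial, so one may ask which pairs of them satisfy the golden identity. Theorem \ref{classification thm} gives the complete answer. An invariant can appear on the right-hand side if and only if it obeys Tutte's linear relation. If it is also required to be invariant under homeomorphisms, then (\ref{main eq}) is the only solution up to scale, with exactly two exceptions. These are the Klein bottle and the connected sum of three projective planes, where the solutions are parametrized by a $2$-dimensional space. It follows that the homological polynomials of \cite{BR,Kr} cannot carry a golden identity in orientable genus $g\geq2$.

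The identity (\ref{main eq}) belongs to a family indexed by the double covers $p$ of $\Sigma$, and summing over the family gives a formula for the state sum of type $A_9$ (Theorem \ref{cover thm}):
\begin{equation}\label{cover sum eq}
P_G(A_9)=2^{\chi(\Sigma)-1}\,\phi^E\sum_{p\in H^1(\Sigma;{\mathbb Z}/2)}R_5(p^{-1}G).
\end{equation}
Tutte applied (\ref{planar eq}) to show that the chromatic polynomial of a planar triangulation is positive at $\phi+2$. This also extends to all closed surfaces. By Theorem \ref{positive thm}, $R_{10}(G)\geq0$ for graphs with arbitrary vertex degrees, and for a cellular embedding equality holds exactly when the dual graph has a contractible loop. To our knowledge the classification, the formula (\ref{cover sum eq}) and the criterion for equality are new on the torus as well.

Several of the underlying ideas are known. The state sum is a form of Pasquier's height model \cite{Pa}, whose relevance on the torus is pointed out in \cite{FK}. Its weights in higher genus appear in \cite{Ko}, and the trace formula for multi-curves used in section \ref{trace section} is a case of Turaev's shadow formula \cite{Tu}. The calculation behind (\ref{main eq}) is an explicit form of the splitting of the even part of $D_6$ into two Fibonacci theories, cf.\ \cite{FK09,MPS}. The same splitting underlies the identity for spatial graphs in \cite{AK}. The sum (\ref{cover sum eq}) reflects the fact that gauging the exchange of the two factors gives ${\rm SU}(2)$ at level $8$ \cite{CGPW}. For orientable surfaces, uniqueness is closely related to irreducibility of quantum representations, and the use of Dehn twists along a pants decomposition follows Roberts \cite{Ro}. The proofs below are direct and do not depend on these results.

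Section \ref{background section} collects the local relations and the facts about TQFT that we need. The state sum is introduced in section \ref{poly section} and compared with the trace in section \ref{trace section}. Section \ref{golden section} contains the golden identity, its twisted versions and the positivity theorem. The classification is given in section \ref{classification section}.

\section{Background on local relations and TQFT}\label{background section}

Throughout, $\Sigma$ is a closed connected surface, $N_k$ is the connected sum of $k$ projective planes, and $\chi$ is the Euler characteristic. Graphs are finite and embedded. They may be empty or disconnected, and may have loops and multiple edges. The {\em faces} of $G$ are the components of the complement of a regular neighborhood $\nu(G)$, and $G$ is {\em cellular} if they are all disks. A simple closed curve is regarded as a graph with one $2$-valent vertex. A {\em cubic} graph is a disjoint union of a trivalent graph and such curves. Its number of trivalent vertices is denoted $V$, and $E=3V/2$.

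For $Q\in{\mathbb C}$, a {\em $Q$-invariant} is a complex valued function $M$ on isotopy classes of graphs in $\Sigma$, extended linearly, with the following properties.

(1) $M(G)=M(G/e)-M(G\smallsetminus e)$ for each edge $e$ which is not a loop.

(2) $M(G)=(Q-1)M(G\smallsetminus e)$ if the loop $e$ bounds a disk whose interior misses $G$.

(3) Erasing an isolated vertex does not change $M$.

These rules compute the flow polynomial in the plane, and their usual local consequences hold on $\Sigma$. Vertices of degree $2$ may be suppressed. Inserting a bigon in an edge multiplies $M$ by $Q-2$, and replacing a trivalent vertex by a triangle multiplies $M$ by $Q-3$. Finally $M(G)=0$ if $G$ has a {\em trivial bridge}: an edge crossed once by the boundary of a disk, this boundary being otherwise disjoint from $G$.

Consider a disk with boundary points $1,2,3,4$ in cyclic order. Let $X$ be the $4$-valent vertex joined to them, $\alpha$ the pair of arcs $12,34$, and $\beta$ the pair of arcs $14,23$. Let $I_\alpha$ be $\alpha$ together with an edge connecting its two arcs, and define $I_\beta$ similarly. By (1), $I_\alpha=X-\alpha$ and $I_\beta=X-\beta$, so
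\begin{equation}\label{HI eq}
I_\alpha+\alpha=I_\beta+\beta .
\end{equation}
The next lemma is the trivalent presentation of \cite[Section 5]{FK09}, stated on a surface.

\begin{lem}\label{extension lem}\sl
A $Q$-invariant is determined by its values on cubic graphs. A function $L$ on isotopy classes of cubic graphs extends to a $Q$-invariant if it satisfies (\ref{HI eq}), is multiplied by $Q-1$ when a trivial circle is added, and vanishes when a loop at a trivalent vertex bounds an empty disk.
\end{lem}

{\em Proof.} Ignore vertices of degree $0$ and $2$, and set $L=0$ if there is a vertex of degree $1$. If $G$ has a vertex of degree $k\geq4$, split it into two vertices of degree at least $3$ joined by an edge $e$. Call the result $G'$. Rule (1) forces $L(G)=L(G')+L(G'\smallsetminus e)$, and we take this as a definition, by induction on $\sum_v\max(\deg v-3,0)$.

The splittings of a vertex correspond to the diagonals of a $k$-gon. Two splittings at different vertices, or along non-crossing diagonals, give the same value, since both expand to the same sum of four terms. Any two splittings are connected by a chain of such pairs, unless $k=4$ and no other vertex can be split. That case is (\ref{HI eq}). Thus $L$ is well defined and satisfies (1), which is immediate when an endpoint of $e$ has degree at most $2$. To get (2), split the loop off its vertex along a new edge and apply (1). \qed

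\smallskip

At $Q=\phi+1=\phi^2$ the flow polynomial of planar graphs also satisfies {\em Tutte's linear relation} \cite{T1}, which we use in three equivalent forms:
\begin{equation}\label{Tutte eq}
\phi X=\alpha+\beta,\qquad I_\alpha=\phi^{-1}\beta-\phi^{-2}\alpha,\qquad \beta=\phi^{-1}\alpha+\phi I_\alpha .
\end{equation}

The rest of this section is needed only in section \ref{trace section}. Let $\Sigma$ be oriented and let $r\geq3$ be odd. Let $V_r(\Sigma)$ be the ${\rm SO}(3)$ TQFT space of \cite{BHMV}, where the Kauffman variable is the primitive $2r$-th root of unity whose square is $-e^{\pi i/r}$. Multi-curves colored $1$ act on $V_r(\Sigma)$, and a trivial circle acts by $d=2\cos(\pi/r)$. Put
\[
{\mathcal J}=\{0,2,\ldots,r-3\},\qquad \lambda_j=2\cos\frac{\pi(j+1)}r,\qquad S_{aj}=\frac2{\sqrt r}\sin\frac{\pi(a+1)(j+1)}r .
\]
The matrix $S=(S_{aj})_{a,j\in{\mathcal J}}$ is symmetric and orthogonal. Given a pants decomposition, $V_r(\Sigma)$ has a basis indexed by the ${\mathcal J}$-colorings of its curves which are admissible at each pair of pants. A curve of the decomposition acts by $\lambda_j$ on the basis vectors in which it has color $j$. By the Verlinde formula, the indicator function of admissible triples is
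\begin{equation}\label{Verlinde eq}
N_{ijk}=\sum_{a\in{\mathcal J}}S_{ai}S_{aj}S_{ak}/S_{a0}.
\end{equation}
The space of the sphere is $1$-dimensional. On the torus an essential curve is diagonalizable, with simple eigenvalues $\lambda_j$, $j\in{\mathcal J}$.

\section{A polynomial invariant of graphs on closed surfaces}\label{poly section}

Let $\Lambda$ be a finite simple bipartite graph, with white and black vertices, and with a non-zero weight $w(x)$ at each vertex $x$. Given a graph $H\subset\Sigma$, the curves $\partial\nu(H)$ divide $\Sigma$ into {\em regions}. The components of $\nu(H)$ are colored black and the other regions white. A {\em height function} $h$ assigns to each region a vertex of $\Lambda$ of the same color, so that adjacent regions go to adjacent vertices. Set
\begin{equation}\label{poly eq}
\langle H\rangle=\sum_h\prod_R w(h(R))^{\chi(R)},\qquad
P_G(\Lambda)=\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,\langle H\rangle .
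\end{equation}
Here $H$ runs over the spanning subgraphs of $G$, and $|G\smallsetminus H|$ is the number of omitted edges. Thus $P_G(\Lambda)$ is a Laurent polynomial in the weights, invariant under all homeomorphisms of $\Sigma$. We evaluate it at weights satisfying
\begin{equation}\label{weights eq}
\sum_{b\sim a}w(b)=w(a)\quad(a\text{ white}),\qquad \sum_{a\sim b}w(a)=Q\,w(b)\quad(b\text{ black}).
\end{equation}
Summing over the height of a disk region shows that it may be absorbed by its neighbor, at the cost of a factor $1$ if it is black and $Q$ if it is white. This gives rules (2) and (3). Rule (1) holds because contracting an edge of $H$ does not change $\nu(H)$. Hence $P_G(\Lambda)$ is a $Q$-invariant.

In the following examples the even vertices are white. The diagram $A_{r-1}$ is the path $0,1,\ldots,r-2$. With $[n]=\sin(n\pi/r)/\sin(\pi/r)$ and $d=[2]$, the weights $w(a)=[a+1]$ for even $a$ and $w(b)=[b+1]/d$ for odd $b$ satisfy (\ref{weights eq}) with $Q=d^2$. The diagram $D_6$ is the path $0,1,2,3$ with two white vertices $4,4'$ attached to $3$. The three cases of most interest are
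\[
\begin{array}{lll}
A_4: & w=(1,1,\phi,\phi^{-1}), & Q=\phi+1,\\
D_6: & w=(1,1,\phi^2,\phi,\phi,\phi), & Q=\phi+2,\\
A_9: & w=(1,1,\phi^2,\phi,2\phi,\phi,\phi^2,1,1),\quad & Q=\phi+2.
\end{array}
\]

\begin{defi}
For a graph $G\subset\Sigma$, let $R_5(G)=P_G(A_4)$ and $R_{10}(G)=P_G(D_6)$.
\end{defi}

On the sphere, $P_G(\Lambda)$ is $F_G(Q)$ times the value $\sum_{a\ {\rm white}}w(a)^2$ of the empty graph. So $R_5(G)=(\phi+2)F_G(\phi+1)$ and $R_{10}(G)=(\phi+2)^2F_G(\phi+2)$.

Next consider the torus. Let $n_\circ$, $n_\bullet$ be the numbers of white and black vertices of $\Lambda$, let $B$ be its $n_\circ\times n_\bullet$ adjacency matrix, and let $\mu_i$ be the eigenvalues of $BB^t$. Write ${\rm n}(H)$ for the first Betti number of $H$. According to whether the image of $H_1(H)$ in $H_1(\Sigma)$ has rank $0$, $1$ or $2$, absorbing disks leaves a white torus, a cycle of $2\bar{\rm c}(H)$ annuli, or a black torus. The respective values of $\langle H\rangle$ are
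\[
n_\circ Q^{{\rm n}(H)},\qquad Q^{{\rm n}(H)-\bar{\rm c}(H)}\sum_i\mu_i^{\bar{\rm c}(H)},\qquad n_\bullet Q^{{\rm n}(H)-1}.
\]
The polynomial $P^{\mathbb T}_G(Y,W,A)$ of \cite{FK} is the alternating sum in which these three types of subgraphs have weights $Y^{{\rm n}(H)}$, $Y^{{\rm n}(H)}W^{\bar{\rm c}(H)}$ and $Y^{{\rm n}(H)}A$. Therefore
\begin{equation}\label{torus eq}
P_G(\Lambda)=\sum_{i=1}^{n_\circ}P^{\mathbb T}_G\Big(Q,\ \frac{\mu_i}Q,\ \frac{n_\bullet}{n_\circ Q}\Big).
\end{equation}
The eigenvalues are $\phi^2,\phi^{-2}$ for $A_4$, and $\phi+2,\,1+\phi^{-2},\,0,\,0$ for $D_6$. So on the torus $R_5$ and $R_{10}$ are the invariants with the same names in \cite{FK}.

\subsection{Duality}
Suppose $G$ is cellular, with dual graph $G^*$. The white regions of $H\subset G$ form a neighborhood of the subgraph of $G^*$ made of the edges dual to $G\smallsetminus H$. Hence (\ref{poly eq}) is also an alternating sum over the subgraphs of $G^*$. In this form it is a topological chromatic polynomial, proportional on the sphere to the chromatic polynomial of $G^*$. The results below on cellular cubic graphs may thus be read as results on triangulations. Trivial bridges of $G$ correspond to contractible loops of $G^*$.

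\section{TQFT trace in arbitrary genus}\label{trace section}

As in \cite{FK}, a graph acts on $V_r(\Sigma)$ by placing the second Jones-Wenzl projector on each edge, with the normalizing factor $d^{-\chi(G)}$. Expanding the projectors gives the operator
\[
\Phi(G)=\sum_{H\subset G}(-1)^{|G\smallsetminus H|}\,d^{-\chi(H)}\,\partial\nu(H),
\]
where the multi-curves are colored $1$. Its trace is denoted ${\rm tr}_r(G)$.

\begin{thm}\label{trace thm}\sl
For each odd $r\geq 3$ and each graph $G$ in a closed oriented surface $\Sigma$,
\[
{\rm tr}_r(G)=S_{00}^{\chi(\Sigma)}\,P_G(A_{r-1}).
\]
\end{thm}

{\em Proof.} Let $T=S\,{\rm diag}(\lambda_j)\,S$. For even $j$ one has $\lambda_jS_{aj}=S_{a-1,j}+S_{a+1,j}$ and $S_{r-2-a,j}=S_{aj}$. Hence $T_{aa'}$ is $1$ if $a$ and $r-2-a'$ are adjacent in $A_{r-1}$, and $0$ otherwise. We claim that the trace of a multi-curve $\gamma$ is
\begin{equation}\label{shadow eq}
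\sum_h\ \prod_RS_{h(R),0}^{\chi(R)}\ \prod_{c\subset\gamma}T_{h(R_c),h(R'_c)},
\end{equation}
where $h$ labels the complementary regions by elements of ${\mathcal J}$, and $R_c,R_c'$ lie on the two sides of the component $c$.

Since $(S_{a0})_a$ is an eigenvector of $T$ with eigenvalue $d$, erasing an innermost trivial circle divides both quantities by $d$. So assume there are no trivial circles. The claim then reads $1=\sum_a S_{a0}^2$ on the sphere, and $\sum_j\lambda_j^m={\rm tr}\,T^m$ on the torus. In higher genus, $\gamma$ consists of $m_c\geq0$ copies of each curve $c$ of a pants decomposition, and its trace is the sum over colorings of $\prod N_{ijk}\prod_c\lambda_{j_c}^{m_c}$. Substitute (\ref{Verlinde eq}) and sum over the colors $j_c$. Each pair of pants acquires a label $a$ with weight $S_{a0}^{-1}$, and each curve $c$ contributes the entry of $T^{m_c}$ given by the labels on its two sides. This is (\ref{shadow eq}).

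Now take $\gamma=\partial\nu(H)$, and replace the label $a$ of each black region by $r-2-a$. The non-zero terms of (\ref{shadow eq}) become the height functions. Since $S_{a0}=S_{00}[a+1]$ and the black regions have total Euler characteristic $\chi(H)$, the trace of $d^{-\chi(H)}\gamma$ is $S_{00}^{\chi(\Sigma)}\langle H\rangle$. \qed

\section{Golden identity for graphs on closed surfaces}\label{golden section}

The proof on the torus in \cite{FK} is an induction which ends at a short list of graphs. Here we instead rewrite both sides as sums over labelings of faces, and compare them term by term.

\subsection{Face weights and the proof of the identity}\label{face subsection}
Let $G$ be a graph without isolated vertices. A height function for $H\subset G$ amounts to a white label $a_f$ for each face of $G$ and a black label $b_v$ for each vertex of $G$, subject to three conditions. The labels at each corner are adjacent in $\Lambda$; an edge of $H$ has equal labels at its ends; an omitted edge has equal labels on its sides. Each edge of $H$ lowers the Euler characteristic of a black region by one, and each omitted edge does the same to a white region. Summing over $H$ first gives
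\begin{equation}\label{local eq}
P_G(\Lambda)=\sum_{a,b}\ \prod_fw(a_f)^{\chi(f)}\prod_vw(b_v)\prod_eK_{a_fa_{f'}}(b_v,b_{v'}),
\end{equation}
where $e$ has sides $f,f'$ and ends $v,v'$. Here
\[
K_{aa'}(b,b')=\frac{\delta_{bb'}}{w(b)}-\frac{\delta_{aa'}}{w(a)}
\]
if both $b,b'$ are adjacent to both $a,a'$, and $K_{aa'}(b,b')=0$ otherwise.

For $A_4$ and $D_6$ the black vertices are $1$ and $3$, and each matrix $K_{aa'}$ has rank at most one: $K_{aa'}(b,b')=\xi_{aa'}(b)\,\xi_{aa'}(b')$. The non-zero vectors $\xi_{aa'}=\xi_{a'a}$ are
\[
\begin{array}{ll}
A_4:& \xi_{02}=(1,0),\quad \xi_{22}=(\phi^{-1},-1);\\[3pt]
D_6:& \xi_{02}=(1,0),\quad \xi_{22}=(\phi^{-1/2},-\phi^{-3/2}),\quad \xi_{24}=\xi_{24'}=\xi_{44'}=(0,\phi^{-1/2}).
\end{array}
\]
Call these pairs of labels {\em allowed}. The sum over $b$ in (\ref{local eq}) now factors over the vertices:
\begin{equation}\label{face eq}
P_G(\Lambda)=\sum_a\prod_fw(a_f)^{\chi(f)}\prod_vt(v),\qquad
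t(a_1,\ldots,a_k)=\sum_bw(b)\prod_{i\in{\mathbb Z}/k}\xi_{a_ia_{i+1}}(b).
\end{equation}
The first sum is over the labelings of faces with an allowed pair at every edge, and $t(v)$ is the value of $t$ on the labels around $v$. A $2$-valent vertex has weight $1$ for both diagrams. Writing $t_5$ for $A_4$ and $t_{10}$ for $D_6$, the trivalent weights are
\begin{equation}\label{t5 eq}
t_5(0,2,2)=\phi^{-1},\qquad t_5(2,2,2)=\phi^{-3}-\phi^{-1}=-\phi^{-2},
\end{equation}
\begin{equation}\label{t10 eq}
\begin{gathered}
t_{10}(0,2,2)=t_{10}(4,4',2)=\phi^{-1/2},\qquad t_{10}(4,2,2)=t_{10}(4',2,2)=-\phi^{-3/2},\\
t_{10}(2,2,2)=\phi^{-3/2}-\phi^{-7/2}=\phi^{-5/2}.
\end{gathered}
\end{equation}

\begin{thm}\label{golden thm}\sl
Let $G$ be a cubic graph in a closed surface, orientable or not. Then
\[
R_{10}(G)=\phi^E\,R_5(G)^2 .
\]
\end{thm}

{\em Proof.} Identify the white vertices of $D_6$ with pairs of white vertices of $A_4$:
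\begin{equation}\label{pairs eq}
0=(0,0),\qquad 2=(2,2),\qquad 4=(0,2),\qquad 4'=(2,0).
\end{equation}
The weight $w$ of a pair is the product of the weights of its coordinates. Two labels of $D_6$ form an allowed pair exactly when they do so in each coordinate. So a labeling in (\ref{face eq}) for $D_6$ is the same as two independent labelings for $A_4$. By (\ref{t5 eq}) and (\ref{t10 eq}), each trivalent weight $t_{10}$ is $\phi^{3/2}$ times the product of the weights $t_5$ of the two coordinates. The extra factors multiply to $\phi^{3V/2}=\phi^E$. \qed

\begin{lem}\label{Tutte lem}\sl
On every closed surface, $R_5$ satisfies Tutte's linear relation (\ref{Tutte eq}) and is positive on multi-curves, including the empty one.
\end{lem}

{\em Proof.} Positivity is clear from (\ref{face eq}). Smoothing a $4$-valent vertex joins two opposite corners by a band, so the relation follows from
\[
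\phi\,t_5(a_1,a_2,a_3,a_4)=\frac{\delta_{a_1a_3}}{w(a_1)}+\frac{\delta_{a_2a_4}}{w(a_2)} .
\]
Up to rotation the allowed labels are $2222$, $0222$ and $0202$. For these the equation reads $\phi^{-3}+1=2\phi^{-1}$, $\phi^{-1}=\phi^{-1}$ and $\phi=1+\phi^{-1}$. \qed

\subsection{Extension to double covers}
Let $p\colon\widetilde\Sigma\to\Sigma$ be a double cover, possibly trivial, with deck involution $\sigma$. Such covers are classified by $H^1(\Sigma;{\mathbb Z}/2)$. A {\em twisted} height function for $H$ is a $D_6$-valued height function for $p^{-1}H$ which intertwines $\sigma$ with the symmetry $4\leftrightarrow4'$. The weight $w(h(R))$ of a region $R\subset\Sigma$ does not depend on its lift. Using twisted height functions in (\ref{poly eq}) therefore defines a $(\phi+2)$-invariant $R^p_{10}$, which is $R_{10}$ when $p$ is trivial.

\begin{thm}\label{cover thm}\sl
For each cubic graph $G\subset\Sigma$ and each double cover $p$,
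\[
R^p_{10}(G)=\phi^E\,R_5(p^{-1}G).
\]
Moreover $P_G(A_9)=2^{\chi(\Sigma)-1}\sum_pR^p_{10}(G)$, so that (\ref{cover sum eq}) holds.
\end{thm}

{\em Proof.} The vectors $\xi$ are invariant under $4\leftrightarrow4'$. So (\ref{face eq}) holds for $R^p_{10}$, with the sum taken over equivariant labelings of the faces of $p^{-1}G$, and with one factor for each face and vertex of $G$. In (\ref{pairs eq}) the symmetry exchanges the coordinates. Hence the equivariant labelings are those of the form $\tilde f\mapsto(u(\tilde f),u(\sigma\tilde f))$, where $u$ is an allowed $A_4$-labeling for $p^{-1}G$. The factor of a trivalent vertex is $\phi^{3/2}$ times the product of the factors of its two lifts. The factor of a face is the product of the factors of the faces above it; if there is only one, its Euler characteristic is twice as large. This proves the first formula.

For the second, fix $H$. Both $A_9$ and $D_6$ fold onto the path $0,1,2,3,4$, so fix also a height function with values in this path. Let $U$ be the union of the regions of height $4$ and $U'$ the union of the others. Let $W$ be the weight of the height function, computed in $D_6$. It has $2^{b_0(U')}$ lifts to $A_9$, each of weight $2^{\chi(U)}W$.

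A twisted lift to $D_6$ is a section of $p$ over $U$, and has weight $W$. The total number of these, over all $p$, is $2^{b_0(U)+k}$, where $k$ is the dimension of the kernel of $H^1(\Sigma)\to H^1(U)$. Here and below the coefficients are ${\mathbb Z}/2$. The exact sequence
\[
H^1(\Sigma)\to H^1(U)\to H^2(\Sigma,U)\to H^2(\Sigma)\to H^2(U)\to0
\]
and the duality $H^2(\Sigma,U)\cong H_0(U')$ give $b_0(U)+k=\chi(U)+b_0(U')+1-\chi(\Sigma)$. The ratio of the two contributions is therefore $2^{\chi(\Sigma)-1}$. \qed

\subsection{Positivity at $\phi+2$}

\begin{thm}\label{positive thm}\sl
Every graph $G$ in a closed surface satisfies $R_{10}(G)\geq0$. If $G$ is cellular, then $R_{10}(G)=0$ if and only if $G$ has a trivial bridge.
\end{thm}

The main point is that $R_5$ does not vanish. Let $G$ be cubic, and let $|f|$ be the number of corners of a face $f$ at trivalent vertices. Call a set ${\mathcal I}$ of faces {\em independent} if no edge has both of its sides in ${\mathcal I}$. Taking ${\mathcal I}$ to be the set of faces labeled $0$, and using $\sum_f\chi(f)=\chi(\Sigma)+V/2$, we get from (\ref{face eq}) and (\ref{t5 eq})
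\begin{equation}\label{independent eq}
R_5(G)=\phi^{\chi(\Sigma)-E}\sum_{\mathcal I}\prod_{f\in{\mathcal I}}\phi^{-\chi(f)}(-\phi)^{|f|}.
\end{equation}
For cellular $G$, the Galois conjugation $\phi\mapsto-\phi^{-1}$ takes this to $(-\phi)^{E-\chi(\Sigma)}Z(G)$, where
\[
Z(G)=\sum_{\mathcal I}\prod_{f\in{\mathcal I}}\big(-\phi^{1-|f|}\big).
\]
A null-homotopic simple closed curve bounds a disk. So an edge of a cellular graph is a trivial bridge exactly when its lifts to the universal cover have the same face on both sides.

\begin{lem}\label{sign lem}\sl
Let $G$ be a cellular cubic graph without trivial bridges. Then $Z(G)<0$ if $\Sigma$ is the sphere, and $Z(G)>0$ otherwise.
\end{lem}

{\em Proof.} We use induction on $V$. If $V=0$, then $G$ is a circle in the sphere, with $Z=1-2\phi$, or a one-sided circle in $N_1$, with $Z=1$. Let $V>0$. An edge has two {\em side} faces, and two {\em end} faces, which occupy the corners opposite to it at its endpoints.

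({\em a}) Suppose some edge $e$ has distinct side faces and distinct end faces. It is not a loop: a one-sided loop has equal side faces, and a two-sided loop would bound a disk face and produce a trivial bridge. View a neighborhood of $e$ as $I_\alpha$, and let $G_\alpha,G_\beta$ be the graphs obtained by replacing it with $\alpha,\beta$. In $G_\alpha$ the side faces are joined by a band, and in $G_\beta$ the end faces are. So both graphs are cellular. The conjugate of (\ref{Tutte eq}) gives
\[
Z(G)=\phi^{-1}Z(G_\alpha)+\phi^{-2}Z(G_\beta).
\]
A graph with a trivial bridge contributes zero, so it suffices to show that $G_\alpha$ and $G_\beta$ cannot both have one.

Let $\tilde e$ be a lift of $e$ to the universal cover, with side faces $f_1,f_2$ and end faces $g_1,g_2$. Each modification merges lifted faces in disjoint pairs. So a trivial bridge of $G_\alpha$ gives a second edge $\tilde e'$ between $f_1$ and $f_2$, and a trivial bridge of $G_\beta$ gives an edge between $g_1$ and $g_2$. The closed curve through $f_1,f_2$ which crosses $\tilde e$ and $\tilde e'$ separates the universal cover. The faces $g_i$ are adjacent to both $f_j$, hence different from them. They therefore lie on opposite sides of this curve and cannot share an edge.

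({\em b}) Suppose ({\em a}) does not apply, and some vertex meets three distinct faces. Each of its neighbors then meets the same three faces. Since $G$ is connected, so does every vertex. Thus there are three faces, pairwise adjacent and with $V$ corners each, so $Z=1-3\phi^{1-V}$ and $V=6-2\chi(\Sigma)$. The sign is as claimed because $\phi<3<\phi^3$.

({\em c}) Suppose no vertex meets three distinct faces. Then some face is adjacent to itself, so $\Sigma$ is not the sphere. If a face $f$ is not adjacent to itself, then at each of its vertices the other two corners belong to a single self-adjacent face. Hence the faces which are not self-adjacent form an independent set, and $Z=\prod(1-\phi^{1-|f|})$ over these faces. Each has $|f|\geq2$, since there is no trivial bridge. So $Z>0$. \qed

\smallskip

{\em Proof of Theorem} \ref{positive thm}. Use induction on $\sum_v\max(\deg v-3,0)$. If all degrees are at most $3$, then $G$ has a $1$-valent vertex, or it becomes cubic when vertices of degree $0$ and $2$ are ignored. Both statements then follow from Theorem \ref{golden thm} and Lemma \ref{sign lem}. (A single point in the sphere is cellular and has the positive value of the empty graph.) Otherwise split a vertex $v$ of degree at least $4$, as in Lemma \ref{extension lem}. Then
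\[
R_{10}(G)=R_{10}(G')+R_{10}(G'\smallsetminus e)\geq R_{10}(G')\geq0 .
\]
Suppose $G$ is cellular and has no trivial bridge. Let $f_1,\ldots,f_4$ be the faces at four consecutive corners of a lift of $v$ to the universal cover. Consecutive faces are distinct. If $f_1=f_3$ and $f_2=f_4$, the universal cover would contain two closed curves crossing exactly once. So one of these pairs consists of distinct faces, and we split $v$ so that $e$ separates that pair. Then $G'$ is cellular and has no trivial bridge, and $R_{10}(G')>0$ by induction. \qed

\smallskip

{\bf Remark.} The criterion fails without cellularity. Embed the theta graph in the torus with one face, and replace a vertex by a triangle. Inside the triangle draw two circles, each bounding a one-holed torus. The resulting graph in genus $3$ has no bridge, but the sum in (\ref{independent eq}) is $(1+\phi)^2-\phi^4=0$.

\section{Classification of golden identities}\label{classification section}

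\begin{defi}
A {\em golden pair} on $\Sigma$ consists of a $(\phi+2)$-invariant $L$ and a $(\phi+1)$-invariant $M$ such that $L(G)=\phi^EM(G)^2$ for all cubic graphs $G\subset\Sigma$. An invariant is {\em symmetric} if it is unchanged by the homeomorphisms of $\Sigma$; for orientable $\Sigma$ only orientation preserving ones are required.
\end{defi}

By Lemma \ref{extension lem}, $M$ determines $L$.

\begin{thm}\label{classification thm}\sl
Let $\Sigma$ be a closed connected surface.

{\rm (i)} A $(\phi+1)$-invariant $M$ belongs to a golden pair if and only if it satisfies Tutte's linear relation (\ref{Tutte eq}).

{\rm (ii)} If $\Sigma\neq N_2,N_3$, the golden pairs with $M$ symmetric are exactly $(\lambda^2R_{10},\lambda R_5)$, $\lambda\in{\mathbb C}$.

{\rm (iii)} If $\Sigma=N_2$ or $N_3$, the symmetric invariants $M$ which belong to a golden pair form a vector space of dimension $2$.
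\end{thm}

\subsection{The golden identity and the linear relation}
{\em Proof of Theorem} \ref{classification thm}(i). Fix a cubic graph outside a disk with four boundary points, and let $m(\cdot)$ be the value of $M$ as a function of the contents of the disk. Put $J=\alpha+\beta-\phi X$. Since $\phi^3+1=2\phi^2$,
\[
\big[\phi^3m(I_\alpha)^2+m(\alpha)^2\big]-\big[\phi^3m(I_\beta)^2+m(\beta)^2\big]=2\phi^2\,m(\alpha-\beta)\,m(J).
\]
If $M$ satisfies (\ref{Tutte eq}), then $m(J)=0$, so $\phi^EM^2$ satisfies (\ref{HI eq}); this is the argument of \cite{FK09}. The other conditions of Lemma \ref{extension lem} hold because $\phi^2=(\phi+2)-1$, so $L$ exists.

Conversely, suppose $L$ exists. Let $\rho$ be the operation of adding an edge between the legs $1$ and $2$, close to the boundary of the disk. The added edges may be regarded as part of the outside graph, so
\[
m(\rho^n(\alpha-\beta))\;m(\rho^nJ)=0\qquad\text{for all }n\geq0 .
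\]
The bigon and triangle rules give $\rho\alpha=\phi^{-1}\alpha$ and $\rho I_\alpha=-\phi^{-2}I_\alpha$. Together with $\rho\beta=X-\beta$ they imply $\rho J=-J$. If $m(J)\neq0$, the first factor must therefore vanish for all $n$. But $\alpha-\beta=\phi^{-2}\alpha-\phi I_\alpha-J$, so its absolute value tends to $|m(J)|$. Hence $m(J)=0$. By rule (1), the same then holds for an arbitrary graph outside the disk. \qed

\smallskip

The same operation shows that passing to a surface produces no identities at other parameters.

\begin{prop}\sl
Let $L$ be a $Q'$-invariant and $M$ a $Q$-invariant, with $L=\kappa^{V/2}M^2$ on cubic graphs for some $\kappa\neq0$. If $M$ is non-zero on some cubic graph with $V>0$, then $(Q',Q,\kappa)$ is $(\phi+2,\phi+1,\phi^3)$ or its Galois conjugate.
\end{prop}

{\em Proof.} Adding a circle, a bigon or a triangle to that graph gives
\[
Q'-1=(Q-1)^2,\qquad Q'-2=\kappa(Q-2)^2,\qquad Q'-3=\kappa(Q-3)^2 .
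\]
If $Q\neq2$, then $\kappa=Q/(Q-2)$ and $Q^2-3Q+1=0$, as required. If $Q=2$, then $\kappa=-1$ and (\ref{HI eq}) for $L$ reads $m(\alpha-\beta)m(X)=0$. For $n\geq1$ one now has $\rho^nX=(-1)^nI_\alpha$ and $\rho^n(\alpha-\beta)=(-1)^n(\alpha-\beta+nI_\alpha)$. This forces $m(I_\alpha)=0$ for every cubic outside graph, contrary to the assumption. \qed

\subsection{Cutting along curves}
From now on $Q=\phi+1$, and graphs are considered modulo (1)--(3) and (\ref{Tutte eq}). To {\em fuse} two adjacent strands is to apply $\beta=\phi^{-1}\alpha+\phi I_\alpha$. Products denote disjoint unions, powers of a two-sided curve denote parallel copies, and $1$ is the empty graph. For a two-sided curve $c$ set
\[
\omega_0(c)=\frac{c+\phi^{-1}}{\sqrt5},\qquad \omega_1(c)=\frac{\phi-c}{\sqrt5}=1-\omega_0(c).
\]
In an annulus with a marked point on each boundary circle, let $\tau_0$ be an arc joining the two points, and let $\tau_{\pm1}$ be its images under the two Dehn twists. Let $\ell$ consist of two copies of the core, each joined by an edge to the nearer marked point.

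\begin{lem}\label{skein lem}\sl
{\rm (a)} $c^2=c+1$. Hence $c\,\omega_0(c)=\phi\,\omega_0(c)$ and $c\,\omega_1(c)=-\phi^{-1}\omega_1(c)$.

{\rm (b)} In a M\"obius band with core $z$ and boundary $s$, one has $s=z+1$.

{\rm (c)} In the presence of $\omega_0(c)$, a strand next to $c$ may be replaced by its band sum with a parallel copy of $c$.

{\rm (d)} $\phi^3\ell=\phi\,\tau_0+\tau_1+\tau_{-1}$.
\end{lem}

{\em Proof.} For (a) and (b), fuse the two strands which run along the core. The term $\alpha$ is a trivial circle, of value $\phi$. The term $I_\alpha$ is the core with a bigon inserted, which gives a factor $\phi^{-1}$.

For (c), let $u$ be the strand and $u'$ the band sum, and picture $c$ as encircling a hole. Fusion gives $uc=\phi^{-1}u'+\phi\,\Theta$, where $\Theta$ is the strand with a bigon enclosing the hole. So $u(c+\phi^{-1})=\phi^{-1}(u+u')+\phi\,\Theta$, which is symmetric in $u$ and $u'$.

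For (d), first apply (\ref{Tutte eq}) to one side of a square with four legs. This shows that the square equals $\phi^{-2}\alpha-\phi^{-2}I_\beta=\phi^{-4}(\alpha+\beta)$. Now fuse the two circles of $\ell$. The term $\alpha$ is $\tau_0$ with a bigon. The term $I_\alpha$ is a square with two opposite legs joined around the annulus. Thus $\ell=\phi^{-2}\tau_0+\phi^{-3}(\tau_1+\tau_{-1})$. \qed

\smallskip

Let $M$ be symmetric and satisfy (\ref{Tutte eq}). Write $\equiv$ for a local replacement which preserves the value of $M$. Since $\tau_{\pm1}\equiv\tau_0$ and $\phi+2=\sqrt5\,\phi$, part (d) gives
\begin{equation}\label{cut eq}
\tau_0\equiv\frac{\phi^2}{\sqrt5}\;\ell .
\end{equation}
We also use the graph $D(c,c')$ formed by two disjoint curves and an edge joining them. If $c\#c'$ is their band sum along this edge, then by (\ref{Tutte eq})
\begin{equation}\label{dumbbell eq}
D(c,c')=\phi^{-1}\,c\#c'-\phi^{-2}\,cc' .
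\end{equation}

A {\em decomposition} of $\Sigma$ is a family ${\mathcal P}$ of disjoint two-sided curves which cuts it into pairs of pants, annuli and M\"obius bands. For a coloring $\epsilon\colon{\mathcal P}\to\{0,1\}$ put $M[\epsilon]=M\big(\prod_{c\in{\mathcal P}}\omega_{\epsilon(c)}(c)\big)$.

\begin{lem}\label{pants lem}\sl
{\rm (a)} If $M[\epsilon]=0$ for all $\epsilon$, then $M=0$.

{\rm (b)} $M[\epsilon]=0$ if some pair of pants has boundary colors $0,0,1$.

{\rm (c)} Suppose $x\in{\mathcal P}$ lies between two different pairs of pants, whose other four boundary circles have color $1$. Then $M[\epsilon]$ does not depend on the color of $x$.
\end{lem}

{\em Proof.} (a) By fusion, each graph is a combination of graphs crossing each curve of ${\mathcal P}$ at most once. The remaining crossings are removed by (\ref{cut eq}). Inside each piece, rule (1) and the second form of (\ref{Tutte eq}) reduce graphs to multi-curves. Their components are trivial, boundary parallel, or cores of M\"obius bands. By Lemma \ref{skein lem}(a),(b), what remains is a combination of the products $\prod\omega_{\epsilon(c)}(c)$.

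(b) By Lemma \ref{skein lem}(c), the curve colored $1$ slides over the other two and becomes trivial. For a trivial circle $\omega_1=0$.

(c) The two pairs of pants form a sphere with four boundary circles $c_1,\ldots,c_4$, where $x$ separates $c_1,c_2$ from $c_3,c_4$. Keep the factors $\omega_{\epsilon(c)}(c)$, $c\neq x$, in place. Then a curve parallel to any $c_i$ may be replaced by the scalar $-\phi^{-1}$. Let $y=c_2\#c_3$, taken along an arc which crosses $x$ once. By (\ref{dumbbell eq}),
\[
y=\phi^{-3}+\phi\,D(c_2,c_3),\qquad D(c_2,x)=D(x,c_3)=-\phi^{-2}+\phi^{-3}x=-\sqrt5\,\phi^{-3}\omega_1(x).
\]
Apply (\ref{cut eq}) to the edge of $D(c_2,c_3)$ which crosses $x$. This gives
\[
y\equiv\phi^{-3}+\frac{\phi^3}{\sqrt5}\,D(c_2,x)D(x,c_3)=\phi^{-3}+\sqrt5\,\phi^{-3}\omega_1(x)=\phi^{-1}-\phi^{-3}x .
\]
Exchanging the roles of the two curves gives $x\equiv\phi^{-1}-\phi^{-3}y$. The only solution of these two equations is $x\equiv y\equiv\frac12$. Hence $\omega_0(x)-\omega_1(x)=(2x-1)/\sqrt5\equiv0$. \qed

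\smallskip

Let $c$ be a two-sided curve which is non-separating or bounds a M\"obius band. Let $\Sigma_c$ be the closed connected surface obtained by cutting along $c$, discarding the band in the second case, and capping the boundary with disks. By Lemma \ref{skein lem}(c), the formula $M_c(G)=M(G\,\omega_0(c))$, for $G$ isotoped off the caps, defines an invariant on $\Sigma_c$ satisfying (\ref{Tutte eq}). It is symmetric, because a homeomorphism of $\Sigma_c$ (orientation preserving, if $\Sigma_c$ is orientable) is isotopic to one fixing the caps pointwise.

Call $c$ {\em null} if $M_c=0$. In that case $M[\epsilon]=0$ whenever $\epsilon(c)=0$. Call a surface {\em rigid} if all of its symmetric invariants satisfying (\ref{Tutte eq}) are multiples of $R_5$. Since $\omega_0$ has positive coefficients, Lemma \ref{Tutte lem} has two consequences when $\Sigma_c$ is rigid:

(${\mathcal A}$) After subtracting a multiple of $R_5$ from $M$ we may assume $M(\omega_0(c))=0$, and then $c$ is null.

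(${\mathcal B}$) If $M(\omega_0(c)\omega_0(c'))=0$ for a two-sided curve $c'$ in $\Sigma_c$ missing the caps, then $c$ is null.

\subsection{Uniqueness}
{\em Proof of Theorem} \ref{classification thm}(ii). By part (i) and Theorem \ref{golden thm}, we must show that each $\Sigma\neq N_2,N_3$ is rigid.

{\em The sphere and $N_1$.} Every graph is a multiple of the empty one. For $N_1$ this follows from the reduction to multi-curves and Lemma \ref{skein lem}(b).

{\em The torus.} By Lemma \ref{pants lem}(a), $M$ is determined by $M(1)$ and $M(c)$, where $c$ is an essential curve. Let $y$ cross $c$ once. By (\ref{cut eq}) and (\ref{dumbbell eq}),
\[
y\equiv\frac{\phi^2}{\sqrt5}\,(1-\phi^{-2}c^2)=\omega_1(c).
\]
Since $M(y)=M(c)$, it follows that $M(c)=M(1)/2$.

{\em The surface $N_4$.} Glue two oriented pairs of pants along curves $c_1,c_2,c_3$, so that the orientations match across $c_2$ and $c_3$ only. Then $\Sigma_{c_1}$ is a torus, and by (${\mathcal A}$) we may assume that $c_1$ is null. By Lemma \ref{pants lem}(c), the colorings with at most one zero all have the value $M[0,1,1]=0$. Those with two zeros vanish by Lemma \ref{pants lem}(b), and $M[0,0,0]=0$. So $M=0$.

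{\em The surface $N_5$.} Up to homeomorphism there are two M\"obius bands in $N_5$, according to whether the complement is orientable. Let $s$ bound one with orientable complement, and let $z$ be its core. The surface $\Sigma_s$ is orientable of genus $2$. It is rigid by the last case below, whose proof for orientable surfaces uses only orientable surfaces. So we may assume that $s$ is null.

Choose a non-separating curve $c$ in the complement of the band. Let $z'$ be a band sum of $z$ with a parallel copy of $c$, and let $s'$ be the boundary of its neighborhood. The mod $2$ class of $z'$ differs from that of $z$, so it is not dual to $w_1$, and $\Sigma_{s'}=N_4$. The curves $s$ and $s'$ are isotopic in $\Sigma_c$, so
\[
M(\omega_0(s')\omega_0(c))=M(\omega_0(s)\omega_0(c))=0 .
\]
By (${\mathcal B}$), $s'$ is null. Thus the boundary of every M\"obius band is null.

We now compare two decompositions. The first has pairs of pants with boundaries $(s_0,c_1,c_2)$, $(c_1,c_3,c_4)$ and $(c_2,c_3,c_4)$, where $s_0$ bounds a M\"obius band. If $M[\epsilon]\neq0$, then $\epsilon(s_0)=1$. Also at most one $c_i$ has color $0$, since by Lemma \ref{pants lem}(b) two such zeros would force all colors to be $0$. The five remaining colorings have a common value $\mu$, by Lemma \ref{pants lem}(c). Hence
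\[
M(1)=5\mu,\qquad M(\omega_0(c_1))=\mu .
\]
The second has pairs of pants $(s'_i,c'_i,c'_{i+1})$, $i\in{\mathbb Z}/3$, where each $s'_i$ bounds a M\"obius band. The same argument leaves four colorings with a common value $\mu'$, so
\[
M(1)=4\mu',\qquad M(\omega_0(c'_1))=\mu' .
\]
Cutting along $c_1$ or along $c_1'$ gives $N_3$ with two holes, so a homeomorphism takes one curve to the other. Thus $\mu=\mu'$. This forces $\mu=0$, and so $M=0$.

{\em Orientable surfaces of genus at least $2$, and $N_k$ with $k\geq6$.} Use induction on $-\chi(\Sigma)$. If $\chi(\Sigma)$ is even, take a pants decomposition whose dual trivalent graph has no bridges. If it is odd, subdivide an edge of such a graph by one more pair of pants, and close its third boundary circle with a M\"obius band. For each $c\in{\mathcal P}$, the surface $\Sigma_c$ is orientable with larger Euler characteristic, or it is $N_{k-1}$ or $N_{k-2}$. So it is rigid.

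By (${\mathcal A}$) we may assume that one curve of ${\mathcal P}$ is null. By (${\mathcal B}$) they all are. Thus $M[\epsilon]=0$ whenever $\epsilon$ takes the value $0$. The remaining coloring vanishes by Lemma \ref{pants lem}(c), so $M=0$. \qed

\smallskip

{\bf Remark.} On an orientable surface of genus at least $2$, the polynomials of \cite{BR,Kr} do not distinguish a trivial circle from an essential separating one. If the sides of a circle have Euler characteristics $\chi_1,\chi_2$, then $R_5=\phi^{\chi(\Sigma)}+\phi^{\chi_1}+\phi^{\chi_2}$ by (\ref{face eq}), and this is larger for the trivial circle. So in a non-zero golden pair, $M$ is never a linear combination of evaluations of those polynomials.

\subsection{The two exceptional surfaces}
{\em Proof of Theorem} \ref{classification thm}(iii). On $N_2$ let $c$ be a two-sided non-separating curve. Its complement is an annulus, so the dimension is at most $2$ by Lemma \ref{pants lem}(a). On $N_3$ let $c$ bound a M\"obius band with orientable complement. Then $\Sigma_c$ is a torus, and an essential curve $x$ in it completes $c$ to a decomposition. Suppose $M(\omega_0(c))=0$ and $M(\omega_1(c)\omega_1(x))=0$. Then $c$ is null, and $M(\omega_1(c)\omega_0(x))=0$ by Lemma \ref{pants lem}(b). So $M=0$, and the dimension is again at most $2$.

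In both cases the isotopy class of $c$ is preserved by all homeomorphisms \cite{Li,Sc}. We use it to construct a second invariant. Let $q=e^{2\pi i/5}$, so that $Q=q+2+q^{-1}$. In an oriented disk, interpret a crossing as $q\,\alpha+q^{-1}\beta-X$, where $\alpha$ is its positive smoothing. This is Yamada's rule. Modulo (1)--(3) it satisfies the second Reidemeister move, and a strand may be moved over a vertex; see \cite{Ya} and \cite[Section 2]{AK}.

Given $G$ transverse to $c$, orient an annular neighborhood of $c$, draw $c$ over $G$, resolve the crossings and apply $R_5$. Let $M'(G)$ be the average of the results for the two orientations. By the moves above, $M'$ is an isotopy invariant. It satisfies (1)--(3) and (\ref{Tutte eq}), since the disks in which these relations take place can be shrunk away from $c$. It is symmetric because the isotopy class of $c$ is invariant.

Suppose $M'=\lambda R_5$. Evaluating on $1$ and on a parallel copy of $c$ gives $R_5(c)=\lambda R_5(1)$ and $R_5(c^2)=\lambda R_5(c)$. So $\lambda^2=\lambda+1$ by Lemma \ref{skein lem}(a). However, by (\ref{face eq}) the ratio $R_5(c)/R_5(1)$ is $1/2$ on $N_2$ and $\sqrt5/\phi$ on $N_3$. Neither is a root of this equation, so $M'$ and $R_5$ are linearly independent. \qed

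\end{document}
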